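# Monotone thematic factorizations via an exchange lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev and Peller proved that, under an essential norm condition, a matrix function with a (partial) thematic factorization has a monotone one, and that the indices of a monotone factorization are unique. We give a short proof that uses no results on superoptimal approximation. It rests on an exchange lemma and one identity between quadratic forms. The proof shows that uniqueness holds without the essential norm condition. An example shows that existence does not.

## 1. The theorem

All functions are defined on the unit circle, and pointwise statements hold almost everywhere. We write $H^2$ and $H^2_-=L^2\ominus H^2=\bar z\overline{H^2}$ for both the scalar and the vector spaces, and $P_\pm$ for the corresponding projections. For a bounded $m\times n$ matrix function $\Phi$, the Hankel and Toeplitz operators on $H^2(\mathbb C^n)$ are $H_\Phi f=P_-\Phi f$ and $T_\Phi f=P_+\Phi f$. The essential norm is denoted by $\|\cdot\|_e$.

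A matrix function $G\in H^\infty$ is *inner* if $G^*G=I$, and *co-outer* if $G^TH^2$ is dense in $H^2$. A unitary-valued function $(v\ \ \overline\Theta)$ with first column $v$ is *thematic* if $v$ and $\Theta$ are inner and co-outer. Empty matrices are allowed and have norm zero. Thus a $1\times1$ thematic function is a unimodular constant.

We state the definitions of [AP1] recursively. A **step** $\Phi\to\Psi$ with **label** $(t,k)$ is a representation

$$
\Phi=W^*\begin{pmatrix}tu&0\\0&\Psi\end{pmatrix}V^*,\tag{1}
$$

in which

- $V=(v\ \ \overline\Theta)$ and $W^T=(w\ \ \overline\Xi)$ are thematic;
- $t>0$ and $\|\Psi\|_\infty\le t$;
- $|u|=1$, and $T_u$ is Fredholm of index $k\ge1$.

A **chain** of length $r$ is a sequence of steps $\Phi=\Phi_0\to\dots\to\Phi_r$, with labels $(t_j,k_j)$, $0\le j<r$. By (1), the singular values of $\Phi(\zeta)$ in decreasing order are $t_0,\dots,t_{r-1}$, followed by those of $\Phi_r(\zeta)$. In particular, the $t_j$ do not depend on the chain.

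A chain is a *partial thematic factorization of order $r$* if $\|H_{\Phi_r}\|<t_{r-1}$, and a *thematic factorization* if $\Phi_r=0$. Substituting each step into the preceding one gives the product formulas (2.4) and (2.2) of [AP1]. Zero diagonal entries carry no index and are absorbed in $\Phi_r$. The $k_j$ are the *indices*. The factorization is *monotone* if $k_j\ge k_{j+1}$ whenever $t_j=t_{j+1}$, that is, if the labels are nonincreasing in the lexicographic order. We always compare labels in this order.

**Theorem.** *Let $\Phi$ be a bounded $m\times n$ matrix function.*

**(A)** *If $\Phi$ has monotone partial thematic factorizations of orders $r,r'$ with indices $k_j,k'_j$, then $k_j=k_j'$ for all $j<\min(r,r')$.*

**(B)** *If $\Phi$ has a partial thematic factorization of order $r$ and $\|H_\Phi\|_e<t_{r-1}$, then it has a monotone one of order $r$. If the given factorization is thematic, so is the monotone one.*

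### Previous results

Peller and Young [PY1] introduced thematic factorizations and observed that the indices are not unique. The sum of the indices belonging to one value of $t_j$ was shown to be invariant in [PY2] for $\Phi\in H^\infty+C$, and by Peller and Treil [PT1] under the essential norm condition. Alexeev and Peller [AP1, Theorems 4.1 and 4.9] proved (B), and proved (A) assuming $\|H_\Phi\|_e<t_{r-1}$. The theory is presented in [Pe, Chapter 14]. Condori [C] studied nondecreasing indices, for which uniqueness fails.

I know of no earlier proof essentially different from that of [AP1]. That proof imports the following results from [PT1]:

1. left invertibility of $\Theta$ and $\Xi$ in $H^\infty$, a corona-type property (Theorem 5.1);
2. the inequality $\|H_\Psi\|_e\le\|H_\Phi\|_e$ (Theorem 6.3);
3. the diagonalization theory for superoptimal approximation (§§4 and 6);
4. a formula for the dimension of a space of maximizing vectors (Theorem 9.3).

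For uniqueness, it also proves the invariance of residual entries, and then recovers the indices from a sequence of dimensions, one value of $t_j$ at a time.

### What is new

The exchange lemma (Lemma 2) replaces items 3 and 4 and the theorem on residual entries, and it treats all values of $t_j$ at once. Identity (6) gives both item 2 and the norm estimate needed for monotonicity, with no use of item 1. Part (A) without an essential norm hypothesis and the example in §5 also appear to be new.

Besides elementary spectral and Fredholm theory, the proof of the Theorem quotes only scalar inner–outer factorization and two classical results (see [D], [Pe]):

- **Beurling–Lax theorem.** A nonzero closed subspace of $H^2(\mathbb C^n)$ invariant under multiplication by $z$ equals $\Theta H^2(\mathbb C^d)$ for some inner $\Theta$.
- **Coburn's lemma.** For a nonzero scalar $u\in L^\infty$, at least one of $T_u$, $T_u^*$ is injective.

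Several ideas are borrowed. The choice of a step in Lemma 4 is that of [AP1]. Correcting a vector by solving an equation for $T_u$ goes back to [PY1, PY2]. The spaces $E_{s,l}$ below are variants of spaces used in [PT2]. The proof of (A) is modelled on the Steinitz exchange lemma and on the uniqueness of the Harder–Narasimhan filtration [HN].

## 2. Standard facts

The following facts are well known; see [Pe] and [AP2, §3]. We include their proofs.

**(F1)** *If $G$ is co-outer, $x\in L^2$ and $Gx\in H^2$, then $x\in H^2$.*

For $h\in H^2$ we have $\int z\,x^TG^Th=\int z\,(Gx)^Th=0$. By density, $\int z\,x^Ty=0$ for all $y\in H^2$, so $x\in H^2$.

**(F2)** *Every nonzero $f\in H^2(\mathbb C^n)$ equals $av$, where $a\in H^2$ is scalar and $v$ is the first column of a thematic function.*

Let $a$ be the outer function of modulus $\|f(\zeta)\|$, multiplied by the greatest common inner divisor of the entries of $f$. Then $v=f/a$ is inner, and it is co-outer by Beurling's theorem. This settles $n=1$.

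For $n\ge2$, write $M=\{h\in H^2:v^Th=0\}=\Theta H^2(\mathbb C^d)$ with $\Theta$ inner. The function $(v\ \ \overline\Theta)$ has isometric values, so $d\le n-1$. If, say, $v_1\ne0$, then $M$ contains the pointwise independent functions $v_ie_1-v_1e_i$, $2\le i\le n$. Hence $d=n-1$. Finally, let $y\in H^2$ be orthogonal to $\Theta^TH^2$. Then $\overline\Theta y\in H^2_-$, so $\Theta\bar z\bar y\in M$. Therefore $\bar z\bar y\in H^2$, which forces $y=0$. Thus $\Theta$ is co-outer.

**(F3)** *If $T_u$ is Fredholm of index $k$ and $l\ge0$, then $T_{z^lu}$ has nonzero kernel exactly when $l<k$, and is invertible when $l=k$.*

Indeed, $T_{z^lu}=T_uT_z^l$ has index $k-l$, and Coburn's lemma applies.

Given a step (1), we put $A=\Theta^T$ and $B=\Xi^*$. Then

$$
\Phi=tu\,\bar wv^*+B^*\Psi A,\tag{2}
$$

and unitarity of $V$ and $W$ gives

$$
\begin{aligned}
Av&=0,& AA^*&=I,& vv^*+A^*A&=I,\\
B\bar w&=0,& BB^*&=I,& \bar ww^T+B^*B&=I.
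\end{aligned}\tag{3}
$$

Since $\Theta$ and $\Xi$ are co-outer, $AH^2$ is a dense subspace of $H^2$, and $BH^2_-$ is a dense subspace of $H^2_-$. In a chain, $A_j$ and $B_j$ refer to the step $\Phi_j\to\Phi_{j+1}$.

## 3. Uniqueness

For $s>0$ and an integer $l\ge1$, set

$$
E_{s,l}(\Phi)=\{f\in H^2:\ \Phi^*\Phi f=s^2f,\ \ z^{l-1}\Phi f\in H^2_-\}.
$$

Every such $f$ satisfies $\|H_{z^{l-1}\Phi}f\|=\|\Phi f\|=s\|f\|$. Hence

$$
E_{s,l}(\Phi)\ne0\quad\Longrightarrow\quad\|H_\Phi\|\ge\|H_{z^{l-1}\Phi}\|\ge s.\tag{4}
$$

A **morphism** from $\Phi$ to $\Psi$ is a pair of matrix functions $(X,Y)$ such that

$$
X,\,Y^*\in H^\infty,\qquad Y\Phi=\Psi X,\qquad X\Phi^*=\Psi^*Y.
$$

These conditions give $\Psi^*\Psi X=X\Phi^*\Phi$ and $YH^2_-\subset H^2_-$. It follows that $X$ maps $E_{s,l}(\Phi)$ into $E_{s,l}(\Psi)$. Morphisms compose by multiplication. By (2) and (3), a step $\Phi\to\Psi$ gives the morphism $(A,B)$.

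**Lemma 1.** *Let $\Phi\to\Psi$ be a step with label $(t,k)$. The kernel of $A:E_{s,l}(\Phi)\to E_{s,l}(\Psi)$ is $v\cdot\ker T_{z^{l-1}u}$ if $s=t$, and is zero otherwise. It is therefore nonzero exactly when $s=t$ and $l\le k$.*

*Proof.* By (3) and (F1), the functions $f\in H^2$ with $Af=0$ are the functions $f=av$ with $a\in H^2$. They satisfy $\Phi^*\Phi f=t^2f$ and $z^{l-1}\Phi f=tz^{l-1}ua\,\bar w$. By (F1) applied to $w$, the last function lies in $H^2_-$ if and only if $z^{l-1}ua\in H^2_-$. The final assertion follows from (F3). ∎

**Lemma 2 (exchange).** *Let $\Phi=\Phi_0\to\dots\to\Phi_q$ be a chain with labels $(t_j,k_j)$.*

*(a) Let $(X,Y)$ be a morphism from $\Phi$ to $\Psi$, and suppose that $E_{t_j,k_j}(\Psi)=0$ for all $j<q$. Then there is a morphism $(X',Y')$ from $\Phi_q$ to $\Psi$ such that*

$$
X=X'A_{q-1}\cdots A_0,\qquad Y=Y'B_{q-1}\cdots B_0.
$$

*(b) If another chain, of length $p$ with $0\le p<q$, leads from $\Phi$ to $\Psi$, then $E_{t_j,k_j}(\Psi)\ne0$ for some $j\le p$.*

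*Proof.* (a) By induction it suffices to treat one step $\Phi\to\Phi_1$, with label $(t,k)$. By Lemma 1, $E_{t,k}(\Phi)$ contains a nonzero function $av$. Its image under $X$ lies in $E_{t,k}(\Psi)=0$. Since $a\ne0$ almost everywhere, $Xv=0$. Also

$$
tu\,Y\bar w=Y\Phi v=\Psi Xv=0.
$$

By (3), $X=X'A$ and $Y=Y'B$, where $X'=XA^*$ and $Y'=YB^*$ are bounded. Applying (F1) to the columns of $X^T=\Theta X'^T$ and $Y^*=\Xi Y'^*$ gives $X',Y'^*\in H^\infty$. Finally,

$$
Y'\Phi_1A=Y\Phi=\Psi X'A,\qquad X'\Phi_1^*B=X\Phi^*=\Psi^*Y'B.
$$

Multiplying on the right by $A^*$ and $B^*$, respectively, shows that $(X',Y')$ is a morphism.

(b) Composing the steps of the second chain gives a morphism $(X,Y)$ from $\Phi$ to $\Psi$ with $XX^*=I_{n-p}$. If all the indicated spaces were zero, (a) would give $X=X'A_p\cdots A_0$. Since $A_p$ has only $n-p-1$ rows, $X(\zeta)$ could not have rank $n-p$. ∎

**Proof of (A).** Use primes for the second factorization. Suppose, say, that $k_p>k_p'$. By Lemma 2(b), $E_{t_j,k_j}(\Phi'_p)\ne0$ for some $j\le p$. Since $t_p=t'_p$, monotonicity gives

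$$
(t_j,k_j)\ge(t_p,k_p)>(t'_p,k'_p)\ge(t'_i,k'_i),\qquad p\le i<r'.
$$

By Lemma 1, each of the maps

$$
E_{t_j,k_j}(\Phi'_p)\to E_{t_j,k_j}(\Phi'_{p+1})\to\dots\to E_{t_j,k_j}(\Phi'_{r'})
$$

is injective. The last space is therefore nonzero, and (4) gives $\|H_{\Phi'_{r'}}\|\ge t_j\ge t'_{r'-1}$. This contradicts the definition of a partial thematic factorization. ∎

## 4. Existence

For $s>0$, let $N_s(\Phi)$ be the rank of the spectral projection of $(H_\Phi^*H_\Phi)^{1/2}$ for the interval $(s,\infty)$. By the spectral theorem,

$$
\|H_\Phi\|=\inf\{s:N_s(\Phi)=0\},\qquad \|H_\Phi\|_e=\inf\{s:N_s(\Phi)<\infty\}.\tag{5}
$$

With $s$ fixed, consider the Hermitian form

$$
Q_\Phi(f,g)=2\operatorname{Re}\langle\Phi f,g\rangle-s\|f\|^2-s\|g\|^2,\qquad(f,g)\in H^2\oplus H^2_-.
$$

Its maximum over $g$ is $s^{-1}\|H_\Phi f\|^2-s\|f\|^2$, attained at $g=s^{-1}H_\Phi f$. By the min–max principle, $N_s(\Phi)$ is thus the supremum of the dimensions of the finite-dimensional subspaces on which $Q_\Phi$ is positive definite.

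**Lemma 3.** *Suppose that (1) holds with $V,W^T$ thematic, $t>0$, $\Psi$ bounded, $|u|=1$, and $T_u$ surjective. Then $N_s(\Psi)\le N_s(\Phi)$ for $0<s<t$. Consequently,*

$$
\|H_\Phi\|<t\ \Rightarrow\ \|H_\Psi\|\le\|H_\Phi\|,\qquad
\|H_\Phi\|_e<t\ \Rightarrow\ \|H_\Psi\|_e\le\|H_\Phi\|_e.
$$

*Proof.* Put

$$
L=\{(f,g)\in H^2\oplus H^2_-:\ uv^*f=w^Tg\},\qquad\pi(f,g)=(Af,Bg).
$$

We claim that $\pi(L)$ is dense in $H^2(\mathbb C^{n-1})\oplus H^2_-(\mathbb C^{m-1})$. Surjectivity of $T_u$ means that $uH^2+H^2_-=L^2$. So for any $(f,g)\in H^2\oplus H^2_-$ there are scalar functions $a\in H^2$ and $b\in H^2_-$ with

$$
ua-b=w^Tg-uv^*f.
$$

The pair $(f+av,\ g+b\bar w)$ lies in $L$ and has the same image under $\pi$ as $(f,g)$. Hence $\pi(L)=AH^2\oplus BH^2_-$, which is dense.

For $(f,g)\in L$, put $h=uv^*f=w^Tg$. By (2) and (3),

$$
\begin{gathered}
\langle\Phi f,g\rangle=t\|h\|^2+\langle\Psi Af,Bg\rangle,\\
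\|f\|^2=\|h\|^2+\|Af\|^2,\qquad\|g\|^2=\|h\|^2+\|Bg\|^2.
\end{gathered}
$$

Therefore

$$
Q_\Phi(f,g)=2(t-s)\|h\|^2+Q_\Psi(Af,Bg),\qquad(f,g)\in L.\tag{6}
$$

Suppose that $Q_\Psi$ is positive definite on a subspace of finite dimension $d$. Positive definiteness of a $d\times d$ Gram matrix survives small perturbations, so we may take this subspace to have a basis in $\pi(L)$. Lift that basis to $L$. By (6), $Q_\Phi$ is positive definite on the $d$-dimensional span of the lifts. Thus $N_s(\Psi)\le N_s(\Phi)$, and the two consequences follow from (5). ∎

**Lemma 4.** *Suppose that $\|H_\Phi\|_e<\|H_\Phi\|=\|\Phi\|_\infty=t$. Then there is a step $\Phi\to\Psi$, with a label $(t,k)$, such that $\|H_\Psi\|_e\le\|H_\Phi\|_e$ and every step from $\Psi$ has label at most $(t,k)$.*

*Proof.* Let $S$ be multiplication by $z$ on $H^2$, so that $H_{z^l\Phi}=H_\Phi S^l$. For compact $K$ we have $\|KS^l\|\to0$, because $S^{*l}\to0$ strongly. Since $\|H_\Phi\|_e<t$, there is a least $l\ge1$ with $\|H_{z^l\Phi}\|<t$.

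The operator $H_{z^{l-1}\Phi}$ has norm $t$ and essential norm less than $t$, so it attains its norm at some $f\ne0$. Equality throughout

$$
t\|f\|=\|P_-z^{l-1}\Phi f\|\le\|\Phi f\|\le t\|f\|
$$

shows that $f\in E_{t,l}(\Phi)$. By (F2), write

$$
f=av,\qquad t^{-1}\overline{z^l\Phi f}=bw,
$$

where $a,b\in H^2$ and $v,w$ are the first columns of thematic functions $V,W^T$. Since $\Phi^*\Phi f=t^2f$, we have $|a|=|b|$, and the unimodular function $u=\bar z^l\bar b/a$ satisfies

$$
\Phi v=tu\bar w,\qquad\Phi^*\bar w=t\bar uv.
$$

So $W\Phi V$ is block diagonal, and (1) holds with $\|\Psi\|_\infty\le t$.

The operator $tH_u$ is the compression of $H_\Phi$ by the isometries $x\mapsto xv$ on $H^2$ and $y\mapsto y\bar w$ on $H^2_-$. Hence $\|H_u\|_e<1$, and $T_u^*T_u=I-H_u^*H_u$ is Fredholm. Thus $T_u$ has closed range and finite-dimensional kernel. This kernel contains $a,za,\dots,z^{l-1}a$. By Coburn's lemma, $T_u$ is surjective, and so it is Fredholm of some index $k\ge l$. We have obtained a step with label $(t,k)$, and Lemma 3 gives $\|H_\Psi\|_e\le\|H_\Phi\|_e$.

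Now multiply (1) by $z^k$. The operator $T_{z^ku}$ is invertible by (F3), and $\|H_{z^k\Phi}\|\le\|H_{z^l\Phi}\|<t$. Lemma 3 gives $\|H_{z^k\Psi}\|<t$, so $E_{t,k+1}(\Psi)=0$ by (4). By Lemma 1, no step from $\Psi$ has a label $(t,k')$ with $k'>k$. A label $(t',k')$ with $t'>t$ is impossible because $\|\Psi\|_\infty\le t$. ∎

**Proof of (B).** Let $\Phi=\Phi_0\to\dots\to\Phi_r$ be the given factorization. We build a new chain from $\Psi_0=\Phi$ by applying Lemma 4 repeatedly.

Suppose that we have reached $\Psi_p$, where $p<r$, and that $\|H_{\Psi_p}\|_e\le\|H_\Phi\|_e$. The singular values of $\Phi(\zeta)$ show that $\|\Psi_p\|_\infty=t_p$. Lemma 2(b) and (4) give $\|H_{\Psi_p}\|\ge t_j\ge t_p$ for some $j\le p$. Hence

$$
\|H_{\Psi_p}\|_e<t_p=\|H_{\Psi_p}\|=\|\Psi_p\|_\infty,
$$

and Lemma 4 supplies the next step. We obtain a chain of length $r$ with nonincreasing labels, and with

$$
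\|H_{\Psi_r}\|_e<t_{r-1},\qquad\|H_{\Psi_r}\|\le\|\Psi_r\|_\infty\le t_{r-1}.
$$

If $\|H_{\Psi_r}\|=t_{r-1}$, Lemma 4 extends the new chain to length $r+1$, with the first coordinate of every label at least $t_{r-1}$. Lemma 2(b), with the two chains interchanged, and (4) then give $\|H_{\Phi_r}\|\ge t_{r-1}$, a contradiction. So the new chain of length $r$ is a monotone partial thematic factorization.

Finally, $\Psi_r(\zeta)$ and $\Phi_r(\zeta)$ have the same singular values. Hence $\Phi_r=0$ implies $\Psi_r=0$. ∎

## 5. Complements

The proof of the Theorem is complete. We now recover the corollaries and the two intermediate theorems of [AP1], and show that the essential norm hypothesis in (B) cannot be dropped.

### Very badly approximable functions

Let $s_0\ge s_1\ge\cdots$ denote singular values. A *superoptimal approximant* of $\Phi$ is an $F\in H^\infty$ that lexicographically minimizes the sequence $\big(\operatorname{ess\,sup}_\zeta s_j((\Phi-F)(\zeta))\big)_j$. The terms of the minimal sequence are the *superoptimal singular values*. If $F=0$ is superoptimal, $\Phi$ is *very badly approximable*.

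**Corollary** (cf. [AP1, Corollaries 4.5, 4.6, 4.10, 4.11]). *Let $F$ be a superoptimal approximant of $\Phi$. Suppose that $\|H_\Phi\|_e$ is less than every nonzero superoptimal singular value, as is the case for $\Phi\in H^\infty+C$. Then $\Phi-F$ has a monotone thematic factorization, and its indices are unique.*

*Proof.* We may assume that $F=0$ and $\Phi\ne0$. The Nehari–Page theorem, $\|H_\Phi\|=\operatorname{dist}(\Phi,H^\infty)$ [Pe, Theorem 2.2.2], gives $\|H_\Phi\|=\|\Phi\|_\infty$. Take the step $\Phi\to\Psi$ of Lemma 4.

If some $G\in H^\infty$ approximated $\Psi$ lexicographically better than $0$ does, then by (2) the analytic function $B^*GA$ would approximate $\Phi$ better than $0$ does. So $\Psi$ is very badly approximable, and its superoptimal singular values are those of $\Phi$ with the first removed. Since $\|H_\Psi\|_e\le\|H_\Phi\|_e$, we can repeat the construction until the remaining function is zero or empty. The labels are nonincreasing by Lemma 4, and uniqueness is (A). ∎

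### Residual entries ([AP1, Theorem 3.3])

Take two partial thematic factorizations of order $r$, not necessarily monotone. Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be the composite morphisms from $\Phi$ to $\Phi_r$ and to $\Phi'_r$. By (4), Lemma 2(a) applies. It gives a morphism $(X,Y)$ from $\Phi_r$ to $\Phi'_r$ with $X_2=XX_1$ and $Y_2=YY_1$.

Since $X_iX_i^*=I$, the square analytic function $X=X_2X_1^*$ is unitary-valued. By symmetry, $X^*=X_1X_2^*$ is also analytic, so $X$ is constant. The same argument applies to $Y$. Thus $\Phi'_r=Y\Phi_rX^*$ with constant unitary matrices $X,Y$.

### The dimension formula ([AP1, Theorem 4.8])

For a monotone partial thematic factorization with $\|H_\Phi\|_e<t_0$, and an integer $\kappa\ge0$,

$$
\dim\{f\in H^2:\|H_{z^\kappa\Phi}f\|=t_0\|f\|\}=\sum_{j:\,t_j=t_0}\max(k_j-\kappa,0).
$$

Call the sum $D$. As in Lemma 4, the space on the left is $E_{t_0,\kappa+1}(\Phi)$. Its dimension is at most $D$ by Lemma 1 and (4).

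For the reverse inequality, return to Lemma 3. The kernel of $\pi|_L$ is $\{(av,ua\bar w):a\in\ker T_u\}$. By (6), $Q_\Phi$ remains positive definite when this kernel is added to the span of the lifts. Hence

$$
N_s(\Phi)\ge N_s(\Psi)+\dim\ker T_u,\qquad 0<s<t.
$$

Apply this to $z^\kappa\Phi$ along the steps with $t_j=t_0$ and $k_j>\kappa$, which come first by monotonicity. We get $N_s(z^\kappa\Phi)\ge D$ for $0<s<t_0$. Since $\|H_{z^\kappa\Phi}\|_e<t_0$, this rank equals the dimension in question when $s$ is close to $t_0$.

### A function with no monotone thematic factorization

Let $\theta=\exp\frac{z+1}{z-1}$, and let $\beta$ be the Blaschke product with zeros $\lambda_j=1-j^{-2}$, $j\ge1$. These inner functions are coprime, so the columns

$$
v=2^{-1/2}(\theta,\beta)^T,\qquad\Theta=2^{-1/2}(-\beta,\theta)^T
$$

define a thematic function $V=(v\ \ \overline\Theta)$. The function $\Phi=\operatorname{diag}(\bar z,\bar z^2)V^*$ has a thematic factorization with labels $(1,1),(1,2)$.

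Let $f=(f_1,f_2)^T\in E_{1,1}(\Phi)$. Then $p=Af=2^{-1/2}(\theta f_2-\beta f_1)$ lies in $E_{1,1}(\bar z^2)$, so it is a polynomial of degree at most one. Moreover,

$$
|p(\lambda_j)|\le|\theta(\lambda_j)|\,(1-\lambda_j^2)^{-1/2}\|f_2\|\le j\,e^{1-2j^2}\|f_2\|=o(1-\lambda_j).
$$

Hence $p=0$, and Lemma 1 gives $E_{1,1}(\Phi)=\mathbb Cv$.

Consider any step from $\Phi$, and mark its data with primes. By Lemma 1, $v'$ is pointwise proportional to $v$. By (2) and (3), the columns $w',\Theta',\Xi'$ are then pointwise proportional to $w,\Theta,\Xi$. By (F1), pointwise proportional inner co-outer columns differ by a constant factor. So the diagonal entries of this step are constant multiples of $\bar z$ and $\bar z^2$. Every thematic factorization of $\Phi$ therefore has labels $(1,1),(1,2)$, and none is monotone.
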